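\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CoInvFree}{\mathrm{CoInvFree}}
\newcommand{\InvFree}{\mathrm{InvFree}}
\newcommand{\macE}{\mathrm{E}}
\newcommand{\macH}{\tilde{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\bad}{bad}

\title{Exchanging two rows of a filling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.~Alexandersson and M.~Sawhney constructed two maps that exchange adjacent rows of a filling while preserving the column sets and the major index, one for coinversion-free and one for inversion-free fillings.

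We give one short proof for both maps. It rests on a family of descent counts which the exchange leaves invariant, and which control the major index as well as the interaction with all other rows. The proof needs neither a computer nor any identity between Macdonald polynomials, and it determines the image of the first map for every basement.
\end{abstract}

\section{Introduction}

The formulas of Haglund, Haiman and Loehr \cite{HHL05,HHL08} express modified and non-symmetric Macdonald polynomials as sums over fillings of diagrams. The non-symmetric formula was extended to arbitrary \emph{basements} in \cite{Fer11,Ale19}. At $t=0$, only the inversion-free fillings survive in the modified case and only the coinversion-free fillings in the non-symmetric case. In both, the exponent of $q$ is the major index.

Generalizing a map of Mason \cite{Mas09}, Alexandersson and Sawhney \cite{AS17} showed that two adjacent rows of such a filling can be exchanged without changing the major index or the entries of any column. Their two maps are easy to describe, but the proofs are long. For each map, the two-row case is an induction with many subcases, and compatibility with a third row is checked by computer. Surjectivity is deduced from Demazure operators for one map and from \cite[Theorem~5.1.1]{HHL08} for the other.

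The closest later work concerns general $t$. Kim, Lee and Oh \cite[Proposition~4.3]{KLO22} gave an exchange bijection on unrestricted fillings. Dantas e Moura and Mandelshtam \cite[Section~4]{DM26} simplified its presentation and used it, with a second bijection, to prove a three-term identity for permuted-basement Macdonald polynomials. They cut the two rows into blocks and decide for each block whether to swap it, and the invariance of the major index rests on a case analysis. These bijections apply to more fillings than the ones considered here.

\subsection{Overview of results}

We prove the two main results of \cite[Sections~3 and~4]{AS17} together and in full, starting from the definitions. There are no blocks, and no cases according to the relative order of the entries.

\begin{itemize}
\item For each $p$, count the descents up to column $p$ in the rows that reach column $p$. We show that the exchange preserves this number. If both rows reach column $p$, we compare the two ways of matching adjacent columns. If only one does, the difference is a telescoping sum.

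\item The major index is the sum of these numbers. They also determine the number of inversions formed with a third row, up to terms given by the column sets and the basement. This replaces the computer verification.

\item The same count applies in both directions, so it gives surjectivity and the exact image of the first map.
\end{itemize}

The maps are those of \cite{AS17}. The formulas \eqref{eq:I} and \eqref{eq:pair} for counting inversions come from \cite[Section~3.6]{HHL08}, and the idea of controlling the other rows through the descents of the two exchanged rows is also present in \cite{KLO22}. That greedy matchings of adjacent columns are extremal is familiar from the energy function of \cite{NY97}. Our contribution is the direct proof of Lemma~\ref{lem:two} and the reduction of everything else to it.

Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:main} contains the theorem and its proof, and Section~\ref{sec:appl} collects some consequences.

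\section{Fillings and Macdonald polynomials at $t=0$}\label{sec:prelim}

We follow the conventions of \cite{AS17}. Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a composition, with zero parts allowed, and let $\sigma\in S_n$. A \emph{filling} of shape $\alpha$ has $n$ left-justified rows, numbered from the top. Row $r$ is a word $w=w_0w_1\cdots w_{|w|}$ of \emph{length} $|w|=\alpha_r$. Column $0$ is the \emph{basement}, which is of one of two kinds.
\begin{itemize}
\item With the \emph{ordinary} basement $\sigma$, row $r$ starts with $\sigma_r$, and all entries lie in $\{1,\dots,n\}$.
\item With the \emph{big} basement $\sigma$, row $r$ starts with $\infty_{\sigma_r}$. The other entries are positive integers, and they are all smaller than $\infty_1<\dots<\infty_n$.
\end{itemize}
The \emph{column sets} of a filling are the multisets of entries in columns $0,1,2,\dots$. Permutations act on $\alpha$ and $\sigma$ by permuting positions; in particular, $s_i$ exchanges positions $i$ and $i+1$. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

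\subsection{Descents, inversions and coinversions}

A row $w$ has a \emph{descent} in column $j\ge1$ if $w_{j-1}<w_j$. Such a descent contributes $|w|-j+1$ to the \emph{major index}. Put
\[
d_p(w)=\sum_{j=1}^{p}[w_{j-1}<w_j]\quad\text{for } 0\le p\le |w|,
\qquad\qquad d_p(w)=0\quad\text{for } p>|w|.
\]
A descent in column $j$ is counted by $d_p(w)$ exactly when $j\le p\le|w|$, so
\begin{equation}\label{eq:maj}
\maj(F)=\sum_{w\text{ row of }F}\ \sum_{p\ge1}d_p(w).
\end{equation}

Let the row $u$ lie anywhere above the row $v$. The \emph{triples} $(a,b,c)$ formed by these rows are
\begin{align*}
&\text{type $A$, if } |u|\ge|v|: && (u_{j-1},u_j,v_j), && 1\le j\le |v|,\\
&\text{type $B$, if } |u|<|v|: && (v_{j-1},v_j,u_{j-1}), && 1\le j\le |u|+1.
\end{align*}
A triple is an \emph{inversion} if its entries, taken in increasing order, run counter-clockwise in type $A$ or clockwise in type $B$. Ties are broken as if $b<c<a$. All other triples are \emph{coinversions}. In both types, the indicator of being an inversion is
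\begin{equation}\label{eq:I}
I(a,b,c)=[a<c]+[c<b]-[a<b]\in\{0,1\}.
\end{equation}
Indeed, breaking ties changes none of the three brackets, and for distinct entries the expression is $1$ if $a,c,b$ is cyclically increasing and $0$ otherwise. From \eqref{eq:I} we read off
\begin{gather}
I(a,b,b)=I(a,b,a)=0,\label{eq:equal}\\
I(a,b,c)+I(a,c,b)=[b\ne c],\qquad I(a,b,c)+I(c,b,a)=[a\ne c].\label{eq:flip}
\end{gather}

Summing \eqref{eq:I} over the triples formed by $u$ and $v$ gives their number of inversions:
\begin{equation}\label{eq:pair}
\inv(u,v)=\sum_{j\ge1}\bigl([u_{j-1}<v_j]+[v_j<u_j]\bigr)
-d_{|v|}(u)-d_{|u|+1}(v)+\bigl[\,|u|<|v|\,\bigr]\,[v_0<u_0].
\end{equation}
Here a bracket involving a missing entry is $0$. The formula covers both types, since $d_{|u|+1}(v)=0$ in type $A$ and $d_{|v|}(u)=0$ in type $B$. We call its last term the \emph{basement term}.

\subsection{The two specializations}

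Let $\CoInvFree(\alpha,\sigma)$ be the set of fillings of shape $\alpha$ and ordinary basement $\sigma$ without coinversions. (By \eqref{eq:equal}, these are non-attacking in the sense of \cite{AS17}.) Let $\InvFree(\alpha,\sigma)$ be the set of fillings of shape $\alpha$ and big basement $\sigma$ without inversions. The generating functions of these sets, by non-basement entries and by $q^{\maj}$, are the permuted-basement Macdonald polynomials $\macE^\sigma_\alpha(X;q,0)$ and $\macH^\sigma_\alpha(X;q,0)$, respectively.

\section{The column-set preserving maps}\label{sec:main}

Given $\alpha$, $\sigma$ and $i$, let $\kappa$ be the number of indices $r$ such that $\sigma_{i+1}<\sigma_r<\sigma_i$ and either
\[
r<i \ \text{ and }\ \alpha_{i+1}\le\alpha_r<\alpha_i,
\qquad\text{or}\qquad
r>i+1\ \text{ and }\ \alpha_{i+1}<\alpha_r\le\alpha_i .
\]
The following theorem is due to \cite{AS17}, apart from the statements about $\kappa$.

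\begin{theorem}\label{thm:main}
Suppose that $\sigma_i>\sigma_{i+1}$.
\begin{enumerate}
\item[(a)] If $\alpha_i>\alpha_{i+1}$, there is an injection
\[
\phi:\CoInvFree(\alpha,\sigma)\hookrightarrow
\CoInvFree(s_i\alpha,\sigma)\sqcup\CoInvFree(s_i\alpha,s_i\sigma)
\]
that preserves column sets and major index. It is a bijection if $\kappa=0$, and in particular if $\sigma_i=\sigma_{i+1}+1$. If $\kappa>0$, its image is $\CoInvFree(s_i\alpha,s_i\sigma)$.
\item[(b)] If $\alpha_i\ge\alpha_{i+1}$, there is a bijection
\[
\varphi:\InvFree(\alpha,\sigma)\longrightarrow\InvFree(s_i\alpha,s_i\sigma)
\]
that preserves column sets and major index.
\end{enumerate}
\end{theorem}

We first define the maps, then treat the two exchanged rows in Lemma~\ref{lem:two} and the remaining rows in Lemma~\ref{lem:rest}. Until the proof of the theorem, assume that $m=\alpha_i$ is strictly larger than $k=\alpha_{i+1}$. Put $\eps=1$ in case (a) and $\eps=0$ in case (b). Call a triple \emph{good} if $I(a,b,c)=\eps$, and let $\bad(F)$ be the number of triples of $F$ that are not good. In both cases, the theorem is about fillings with $\bad(F)=0$.

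\subsection{The filling rule}

Let $\mathcal A$ be the set of fillings $F$ of shape $\alpha$ and basement $\sigma$ in which rows $i$ and $i+1$ form only good triples with each other. Let $\mathcal B$ be the set of fillings $F'$ of shape $s_i\alpha$ and basement $\sigma$ or $s_i\sigma$ with the same property. We write these two rows as
\[
F:\ \begin{matrix} x_0&\cdots&x_k&x_{k+1}&\cdots&x_m\\ y_0&\cdots&y_k\end{matrix}
\qquad\qquad
F':\ \begin{matrix} y'_0&\cdots&y'_k\\ x'_0&\cdots&x'_k&x'_{k+1}&\cdots&x'_m\end{matrix}
\]
so that the conditions defining $\mathcal A$ and $\mathcal B$ are
\begin{align}
I(x_{j-1},x_j,y_j)&=\eps &&(1\le j\le k),\tag{A}\label{eq:A}\\
I(x'_{j-1},x'_j,y'_{j-1})&=\eps &&(1\le j\le k+1).\tag{B}\label{eq:B}
\end{align}
Say that $F\in\mathcal A$ and $F'\in\mathcal B$ are \emph{partners} if they have the same column sets and agree outside rows $i$ and $i+1$. Then $\{x_j,y_j\}=\{x'_j,y'_j\}$ for $j\le k$, and $x_j=x'_j$ for $j>k$.

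Every filling in $\mathcal A$ or $\mathcal B$ has exactly one partner. Given $F$, arrange columns $k,k-1,\dots,0$ in turn so that \eqref{eq:B} holds. Given $F'$, column $0$ of $F$ is prescribed, and we arrange columns $1,\dots,k$ in turn so that \eqref{eq:A} holds. If the two entries to be arranged are distinct, exactly one order works, by \eqref{eq:flip}. If they are equal, then \eqref{eq:equal}, applied to the given filling, shows that $\eps=0$, and the required condition holds by \eqref{eq:equal} as well. Thus $F\mapsto F'$ is a bijection $\mathcal A\to\mathcal B$. It is the filling rule of \cite{AS17}.

In case (b), the entry $x'_1$ is finite, so \eqref{eq:B} with $j=1$ reads $[x'_0<y'_0]=0$. As $x_0>y_0$, this gives $x'_0=x_0$. There are therefore only two possibilities:
\begin{equation}\label{eq:base}
\begin{aligned}
&F'\text{ has basement }s_i\sigma\text{ and }x'_0=x_0,\quad\text{or}\\
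&F'\text{ has basement }\sigma,\ \ x'_0<x_0\ \text{ and }\ \eps=1.
\end{aligned}
\end{equation}

\begin{example}
Here are rows $i$ and $i+1$ of two pairs of partners, with $\eps=1$ on the left and $\eps=0$ on the right:
\[
\begin{matrix}\mathbf 3&2&1&3\\ \mathbf 2&4&3\end{matrix}
\ \longmapsto\
\begin{matrix}\mathbf 3&2&1\\ \mathbf 2&4&3&3\end{matrix}
\qquad\qquad
\begin{matrix}\infty_2&1&3&2\\ \infty_1&2&1\end{matrix}
\ \longmapsto\
\begin{matrix}\infty_1&1&3\\ \infty_2&2&1&2\end{matrix}
\]
The number of descents changes in both pairs. However, the sum of $d_p$ over the two rows does not. For $p=1,2,3$ it equals $1,1,1$ in the first pair and $0,1,1$ in the second.
\end{example}

\subsection{The two exchanged rows}

\begin{lemma}\label{lem:two}
If $F$ and $F'$ are partners, then $d_p(x)+d_p(y)=d_p(x')+d_p(y')$ for all $p\ge0$.
\end{lemma}

\begin{proof}
\emph{Suppose $p\le k$.} It suffices to show, for $1\le j\le k$, that
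\[
\Delta=[x_{j-1}<x_j]+[y_{j-1}<y_j]-[x'_{j-1}<x'_j]-[y'_{j-1}<y'_j]
\]
vanishes. There are two ways to match the two entries of column $j-1$ with those of column $j$. If the rows of $F$ and $F'$ give the same matching, then $\Delta=0$. Otherwise, the pairs in $F'$ are $(x_{j-1},y_j)$ and $(y_{j-1},x_j)$, and the pairs in $F$ are $(x'_{j-1},y'_j)$ and $(y'_{j-1},x'_j)$. Expanding by \eqref{eq:I} then gives
\begin{align*}
\Delta&=I(y_{j-1},x_j,y_j)-I(x_{j-1},x_j,y_j),\\
-\Delta&=I(x'_{j-1},y'_j,y'_{j-1})-I(x'_{j-1},x'_j,y'_{j-1}).
\end{align*}
The subtracted terms equal $\eps$, by \eqref{eq:A} and \eqref{eq:B}. So both $\Delta$ and $-\Delta$ lie in $\{-\eps,1-\eps\}$, which forces $\Delta=0$.

\smallskip
\emph{Suppose $k<p\le m$.} We must show that $d_p(x)=d_p(x')$. Put $\delta_j=[x'_j<x_j]-\eps\,[x'_j\ne x_j]$. For $1\le j\le m$ we have
\begin{align*}
[x_{j-1}<x_j]&=[x_{j-1}<x'_j]+\delta_j,\\
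[x'_{j-1}<x'_j]&=[x_{j-1}<x'_j]+\delta_{j-1}.
\end{align*}
The first equation is trivial if $x'_j=x_j$; otherwise $x'_j=y_j$, and it is \eqref{eq:A} written out. The second is trivial if $x_{j-1}=x'_{j-1}$; otherwise $x_{j-1}=y'_{j-1}$, and it is \eqref{eq:B} written out. Subtracting and summing over $j\le p$, we obtain
\[
d_p(x)-d_p(x')=\delta_p-\delta_0 .
\]
Now $\delta_p=0$ because $x'_p=x_p$, and $\delta_0=0$ by \eqref{eq:base}.

For $p>m$, all four terms in the statement are $0$.
\end{proof}

\subsection{The remaining rows}

\begin{lemma}\label{lem:rest}
Let $F$ and $F'$ be partners. Then $\bad(F')=\bad(F)$ if $F'$ has basement $s_i\sigma$, and $\bad(F')=\bad(F)-\kappa$ if $F'$ has basement $\sigma$.
\end{lemma}

\begin{proof}
The triples within rows $i$ and $i+1$ are good in both fillings, and the triples avoiding these rows are unchanged. Let $z$ be any other row. It lies above both exchanged rows or below both, so it forms equally many triples with them in $F$ and in $F'$.

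To count the inversions among these triples, add \eqref{eq:pair} for the pairs that $z$ forms with $x$ and with $y$. Compare the result with the same expression for $x'$ and $y'$.
\begin{itemize}
\item The sums over $j$ agree, as they depend only on $z$ and the column sets of the two rows.
\item The terms $d_p(z)$ agree, as they depend only on $z$, $k$ and $m$.
\item The other descent terms add up to $-d_p(x)-d_p(y)$, with $p=|z|+1$ if $z$ is above and $p=|z|$ if $z$ is below. They agree by Lemma~\ref{lem:two}.
\end{itemize}
Only the basement terms are left. In $F$ they are
\begin{align*}
&\bigl[\,|z|<m\,\bigr][x_0<z_0]+\bigl[\,|z|<k\,\bigr][y_0<z_0] &&\text{if $z$ is above,}\\
&\bigl[\,m<|z|\,\bigr][z_0<x_0]+\bigl[\,k<|z|\,\bigr][z_0<y_0] &&\text{if $z$ is below.}
\end{align*}
If $F'$ has basement $s_i\sigma$, then $x'_0=x_0$ and $y'_0=y_0$, so nothing changes. If $F'$ has basement $\sigma$, then $\eps=1$ by \eqref{eq:base}, and $x_0=\sigma_i$ and $y_0=\sigma_{i+1}$ trade places. The two expressions increase by
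\[
\bigl[\,k\le|z|<m\,\bigr][\sigma_{i+1}<z_0<\sigma_i]
\qquad\text{and}\qquad
\bigl[\,k<|z|\le m\,\bigr][\sigma_{i+1}<z_0<\sigma_i],
\]
respectively. Summed over $z$, this is a gain of $\kappa$ inversions, hence a loss of $\kappa$ coinversions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_i>\alpha_{i+1}$. The bijection $F\mapsto F'$ preserves column sets by definition, and it preserves the major index by \eqref{eq:maj} and Lemma~\ref{lem:two}. By Lemma~\ref{lem:rest}, $\bad(F)=0$ implies $\bad(F')=0$. Conversely, if $\bad(F')=0$, then $\bad(F)=0$ exactly when $F'$ has basement $s_i\sigma$ or $\kappa=0$. Restricting the bijection to fillings with $\bad(F)=0$ proves (a). It also proves (b), where $F'$ always has basement $s_i\sigma$ by \eqref{eq:base}.

It remains to treat (b) when $\alpha_i=\alpha_{i+1}$. Here we exchange the two basement entries and nothing else. The order of a big basement affects no descent, and it enters \eqref{eq:pair} only through the basement terms. Their total, $\sum_{r<s}[\alpha_r<\alpha_s][\sigma_s<\sigma_r]$, is unchanged because the two rows are adjacent and equally long.
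\end{proof}

\section{Applications}\label{sec:appl}

Taking generating functions in Theorem~\ref{thm:main}(a) gives, for $\alpha_i>\alpha_{i+1}$ and $\sigma_i>\sigma_{i+1}$,
\[
\macE^\sigma_\alpha(X;q,0)=\macE^{s_i\sigma}_{s_i\alpha}(X;q,0)+[\kappa=0]\,\macE^{\sigma}_{s_i\alpha}(X;q,0).
\]
This is the specialization at $t=0$ of the case $\sigma_i>\sigma_{i+1}$ of \cite[Theorem~1.3]{DM26}. Part (b) gives the answer in \cite{AS17} to the case $t=0$ of a question of Haglund.

\begin{corollary}
Let $\lambda$ be a partition with $n$ parts, let $w_0=(n,\dots,1)$ and let $\tau\in S_n$. There is a bijection $\InvFree(\lambda,w_0)\to\InvFree(\tau\lambda,\tau w_0)$ that preserves column sets and major index.
\end{corollary}

\begin{proof}
Apply $\varphi$ along a reduced word for $\tau$. No two rows are exchanged twice. Hence, at each step, the upper row is weakly longer and has the larger basement entry, as Theorem~\ref{thm:main}(b) requires.
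\end{proof}

We end with the uniqueness property, which \cite{AS17} proves for big basements and for the ordinary basement $w_0$.

\begin{proposition}
For all $\alpha$ and $\sigma$, a filling in $\CoInvFree(\alpha,\sigma)$ is determined by its column sets, and so is a filling in $\InvFree(\alpha,\sigma)$. Consequently, the bijections in Theorem~\ref{thm:main}(a) with $\kappa=0$ and in Theorem~\ref{thm:main}(b) are the only column-set preserving maps between the sets in question.
\end{proposition}

\begin{proof}
Let $F'$ have $\bad(F')=0$, and suppose that row $i$ is shorter than row $i+1$. Define $F$ by putting $x_0=x'_0$ and $y_0=y'_0$, whatever their order, and arranging the other columns of these two rows by \eqref{eq:A}. Then $\delta_0=0$ and no basement term changes, so the proofs of Lemmas~\ref{lem:two} and~\ref{lem:rest} give $\bad(F)=0$. The map $F'\mapsto F$ preserves column sets, and it is injective because \eqref{eq:B} recovers $F'$. By repeating it, we may assume that $\alpha$ is a partition, so that all triples have type $A$.

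Suppose now that two different fillings with only good triples have the same basement and column sets. In the leftmost column where they differ, take the topmost box where they differ. Let $b\ne c$ be its two entries and $a$ their common left neighbor. Then $c$ occurs below $b$ in the first filling, and $b$ occurs below $c$ in the second. Hence $I(a,b,c)=I(a,c,b)=\eps$, which contradicts \eqref{eq:flip}.

Finally, the bijections in question preserve column sets, so the fillings in their targets are also determined by their column sets. This gives the last statement.
\end{proof}

\end{document}
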